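# Effective Lipschitz Stratification of Real Algebraic Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm which computes Lipschitz stratifications, in the sense of Mostowski, of real algebraic varieties and closed semialgebraic sets. It returns one flag of varieties whose real points and complex points are both Lipschitz stratified. Its running time has the same doubly exponential form as that of cylindrical algebraic decomposition. The method also trivialises arbitrary real algebraic maps and bounds the number of bi-Lipschitz types of their fibers.

## 1. Introduction

Helmer, Leykin and Nanda [HLN, Theorem 4.3 and Corollary 4.4] compute a Whitney stratification of a real variety by stratifying its complexification and taking real points. Such a stratification controls the topology of the variety, but it does not control the metric. Consider, for example,
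$$\{y=z=0\}\cup\{y=tx^2,\ z=x^3\}\subset\mathbb R^4 .$$
Both pieces are smooth surfaces containing the $t$-axis, so Condition (B) holds along this axis, even after complexification. Yet the two branches of the slice at height $t$ have contact of order two when $t\ne0$ and of order three when $t=0$. Our aim is to compute stratifications which detect such changes.

### Lipschitz Stratifications

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. Let $\varnothing\neq Z_0\subset\dots\subset Z_n=Z$ be closed semialgebraic subsets of $\mathbb F^n$, with $Z_0$ finite and each $Z_j-Z_{j-1}$ empty or a smooth $\mathbb F$-manifold of dimension $j$. The *strata* are the points of $Z_0$ and the connected components of these differences. We write $T_p$ for the tangent space at $p$ to its stratum. A vector field $v$ on a subset of $Z$ is *stratified* if $v(p)\in T_p$ at every point.

**Definition 1.1.** The flag $Z_\bullet$ is a **Lipschitz stratification** if there is a constant $C$ with the following property. For all $j\ge1$ and $q,q'\in Z_j$, every stratified $L$-Lipschitz vector field on $Z_{j-1}\cup\{q\}$ extends to a stratified $CL$-Lipschitz vector field on $Z_{j-1}\cup\{q,q'\}$.

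This is Parusiński's equivalent form of Mostowski's conditions; see [Par88, Proposition 1.5] or [PP23, §2.2]. The usual supremum term is absent because stratified fields vanish on $Z_0$. A Lipschitz stratification satisfies Verdier's condition, hence Whitney's Condition (B), and it is locally bi-Lipschitz trivial along every stratum [Mos, Par88, Par94].

### This Paper

Throughout, $\mathcal P$ is a set of $s$ nonzero rational polynomials of degree at most $d$, where $d\ge2$, whose coefficients have bit size at most $b$.

**Theorem 1.2.** *Given $\mathcal P\subset\mathbb Q[x_1,\dots,x_n]$, the deterministic algorithm **LipschitzPolar** returns a flag $X_0\subset\dots\subset X_n=\mathbb C^n$ of varieties defined over $\mathbb Q$. The following hold for both $\mathbb F=\mathbb R$ and $\mathbb F=\mathbb C$.*

1. *Each $X_j(\mathbb F)-X_{j-1}(\mathbb F)$ is empty or smooth of dimension $j$. On each stratum, every $P\in\mathcal P$ vanishes everywhere or nowhere.*
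2. *For every nonempty closed union of strata $Z\subset\mathbb F^n$, the flag $Z\cap X_\bullet$ is a Lipschitz stratification of $Z$.*
3. *We have $\deg X_{n-k}\le\big((n+1)^{n+1}sd\big)^{3^{k-1}}$ for $1\le k\le n$, and the running time is $(sdb)^{2^{O(n)}}$.*

By (1), every set defined by sign conditions on $\mathcal P$ is a union of strata. So Theorem 1.2 strengthens the conclusion of [HLN, Corollary 4.4] from Whitney to Lipschitz regularity, and it needs no fullness hypothesis as in [HLN, Theorem 5.4]. The set $Z$ may be unbounded. Apart from the running time, the proof works for arbitrary real coefficients.

**Theorem 1.3.** *Let $\mathcal P\subset\mathbb Q[t_1,\dots,t_m,x_1,\dots,x_n]$. In time $(sdb)^{2^{O(m+n)}}$ one can compute a Lipschitz stratification of $\mathbb R^m$ with the following property. Every $t_0$ has a neighbourhood $U$ in its stratum and a homeomorphism $(t,x)\mapsto(t,\Phi_t(x))$ of $U\times\mathbb R^n$ such that the $\Phi_t$ are uniformly bi-Lipschitz and*
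$$\operatorname{sign}P(t,\Phi_t(x))=\operatorname{sign}P(t_0,x)\qquad\text{for all }P\in\mathcal P .$$
*Moreover, the fibers over $\mathbb R^m$ of any set defined by sign conditions on $\mathcal P$ fall into at most $(sd)^{m2^{O(n)}}$ classes under bi-Lipschitz homeomorphisms of $\mathbb R^n$.*

Applied to a graph, this makes any real algebraic map a fiber bundle over each stratum, without the properness or equidimensionality assumptions of [HLN, §4]. Applied to the universal polynomial, it shows that hypersurfaces of degree $d$ in $\mathbb R^n$ have at most $\exp(C_nd^n\log d)$ ambient bi-Lipschitz types.

Lipschitz stratifications were shown to exist by Mostowski [Mos] over $\mathbb C$ and by Parusiński [Par88, Par94] over $\mathbb R$. Valette [Val] proved a bi-Lipschitz version of Hardt's triviality theorem. Since Mostowski's conditions are first order, one could find such a stratification by exhaustive search, but we know of no earlier bound on degrees or running time. The algorithms of [MR, Ran, HN, HM, HLN] address Whitney regularity. The contributions here are the explicit construction, valid over both fields at once, and the bounds.

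The strategy of [HLN] cannot be used unchanged. The real points of a complex Lipschitz stratification need not form a Lipschitz stratification (Example 5.1). Also, one generic polar variety suffices for complex surfaces in $\mathbb C^3$ [PP23], but not for threefolds (Example 5.2).

Several of our ideas come from earlier work. The use of many projections at each stage is Mostowski's, and Parusiński adapted it to real sets. Towers of discriminants are Zariski's, and the discs in Lemma 2.4 are analogues of the leaves constructed in [PP17]. Valued fields were used for Lipschitz stratifications in [HY] and [CH]. Our test sets are a variant of those of Heintz and Schnorr [HS].

### Roadmap

Section 2 constructs Lipschitz vector fields on finite sets over a valued field; its main step is the convexity argument of Proposition 2.7. Section 3 describes the algorithm. Section 4 proves its correctness and then treats maps. Section 5 contains the complexity analysis and the two examples.

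## 2. Lipschitz Vector Fields from Discriminants

### 2.1. Norms and Reductions

Let $K=\mathbb C((\varepsilon^{\mathbb R}))$ be the field of Hahn series, with $|c|=\exp(-\operatorname{ord}c)$. It is complete and algebraically closed, with residue field $\mathbb C$. Put $\mathcal O=\{|c|\le1\}$ and $\mathbb D=\{|c|<1\}$. We use the maximum norm $|\cdot|$ on $K^n$, with closed balls $B(q,\rho)$. Matrices in $GL_n(\mathbb C)$ act as isometries.

The subfield $K_{\mathbb R}=\mathbb R((\varepsilon^{\mathbb R}))$ satisfies the same first-order statements as $\mathbb R$, even when real parameters and restricted analytic functions are allowed [DMM]. We refer to this as *transfer*. The Euclidean norm or modulus is always written $\|\cdot\|$. Note that $|x|\le|y|$ if and only if $\|x\|\le c\|y\|$ for some real $c$. To show that a first-order estimate holds for some real constant $C$, it suffices to prove it over $K_{\mathbb R}$ with $C=1/\varepsilon$.

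Let $\mathcal A_j$ be the ring of power series over $K$ which converge on $\mathbb D^j$. For nonzero $F\in\mathcal A_j$, $q\in\mathbb D^j$ and $0<\rho<1$, write $F(q+h)=\sum c_\alpha h^\alpha$ and set
$$|F|_{q,\rho}=\max_\alpha|c_\alpha|\rho^{\alpha_1+\dots+\alpha_j}.$$
Let $\sigma,\sigma'$ be the powers of $\varepsilon$ with $|\sigma|=\rho$ and $|\sigma'|=|F|_{q,\rho}$. The **reduction** $\bar F=\bar F_{q,\rho}\in\mathbb C[h]$ is $F(q+\sigma h)/\sigma'$ modulo $\mathbb D$. The **residue** of $x\in B(q,\rho)$ is $(x-q)/\sigma$ modulo $\mathbb D$. For polynomials these definitions apply to all $q\in K^j$ and all $\rho>0$. We use the following standard facts [BGR, Chapter 5].

* **(N1)** The norm $|F|_{q,\rho}$ is multiplicative. It equals the maximum of $|F|$ on $B(q,\rho)$, which is attained exactly where the residue is not a zero of $\bar F$.
* **(N2)** The function $\log|F|_{q,\rho}$ is continuous and piecewise linear in $\log\rho$, with right slope $\deg\bar F$ and left slope $\operatorname{ord}_0\bar F$.
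* **(N3)** Directional derivatives satisfy $|\partial_vF|_{q,\rho}\le|v|\,|F|_{q,\rho}/\rho$. If $\partial_i\bar F\ne0$, then $|\partial_iF|_{q,\rho}=|F|_{q,\rho}/\rho$ and $\partial_iF$ has reduction $\partial_i\bar F$.
* **(N4)** If $j=1$, then $\deg\bar F$ and $\operatorname{ord}_0\bar F$ count the zeros of $F$ in the closed and open discs of radius $\rho$ about $q$. In particular, if $F$ has no zeros on $\mathbb D$, then $|F'(0)|\le|F(0)|$ and $|F(\lambda)-F(0)|\le|\lambda|\,|F(0)|$.

**Definition 2.1.** Write $q=(q',q_j)$. We call $F$ **regular** at $q$ if $|F|_{q,\rho}=|F(q',\cdot)|_{q_j,\rho}$ for all $\rho$.

**Lemma 2.2.** *Let $F$ be regular at $q$. Then the highest and lowest homogeneous parts of $\bar F_{q,\rho}$ each contain a pure power of $h_j$. For every $y\in B(q',\rho)$, the function $F(y,\cdot)$ has norm $|F|_{q,\rho}$ and exactly $\deg\bar F$ zeros on $B(q_j,\rho)$.*

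*Proof.* The reduction of $F(q',\cdot)$ is $\bar F(0,h_j)$. By (N2) it has the same degree and order as $\bar F$, which proves the first claim. Consequently $\bar F(h',\cdot)$ has degree $\deg\bar F$ for every $h'\in\mathbb C^{j-1}$, and (N4) gives the second claim. ∎

### 2.2. Towers and Discs

**Definition 2.3.** A **tower** on $\mathbb D^n$ with $m$ parameters is a sequence of monic polynomials $W_j\in\mathcal A_{j-1}[x_j]$, for $m<j\le n$, subject to two conditions. All roots of $W_j(y,\cdot)$ lie in $\mathbb D$ for every $y\in\mathbb D^{j-1}$. And the number of distinct roots is constant for $y\in\Omega_{j-1}$, where
$$\Omega_j=\{x\in\mathbb D^j: W_i(x_1,\dots,x_i)\ne0\text{ for }m<i\le j\}.$$

We allow $W_j=1$. For a point $q\in\mathbb D^j$ we use three terms, each of which refers to all $W_i$ with $m<i\le j$.

* The tower is **regular** at $q$ if each $W_i$ is regular at $(q_1,\dots,q_i)$.
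* A point $x\in B(q,\rho)$ is **generic** if $|W_i(x)|=|W_i|_{q,\rho}$ for each $i$. This is a nonempty Zariski open condition on the residue of $x$.
* A vector $v\in\mathcal O^j$ is **logarithmic** at $q$ if $|\partial_vW_i|_{q,\rho}\le|W_i|_{q,\rho}$ for all $i$ and $\rho$.

A **disc** in $\Omega_j$ is an analytic map $\gamma:\mathbb D\to\Omega_j$. Its *centre* is $\gamma(0)$ and its *velocity* is $\gamma'(0)$. Its Taylor coefficients lie in $\mathcal O^j$, so it is $1$-Lipschitz.

Let $\gamma$ be a disc in $\Omega_{j-1}$. Over any closed subdisc of $\mathbb D$, the squarefree part of $W_j(\gamma(\lambda),\cdot)$ is monic with nowhere vanishing discriminant, so it defines a finite étale cover. In residue characteristic zero, every finite étale cover of a closed disc over $K$ is a disjoint union of copies of that disc [Ber, Theorem 6.3.2]. The distinct roots are therefore analytic functions $r_k(\lambda)$ on $\mathbb D$ which never meet. We abbreviate $r_k=r_k(0)$ and $\dot r_k=r_k'(0)$.

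**Lemma 2.4.** *Let $\gamma$ have centre $y$ and velocity $w$. Suppose $W=W_j$ has positive degree, and let $z\in\mathbb D$.*

1. *If $|z-r_i|\le\rho<1$, then $|\partial_{(w,\dot r_i)}W(y,\cdot)|_{z,\rho}\le|W(y,\cdot)|_{z,\rho}$.*
2. *Suppose $z$ is not a root, $r_i$ is a root nearest to $z$, and $|u-\dot r_i|\le|z-r_i|$. Then $\gamma$ lifts to a disc in $\Omega_j$ with centre $(y,z)$ and velocity $(w,u)$.*

*Proof.* If $\mu_k$ is the multiplicity of $r_k$, then
$$\partial_{(w,\dot r_i)}W(y,\zeta)=\sum_k\mu_k(\dot r_i-\dot r_k)\frac{W(y,\zeta)}{\zeta-r_k}.$$
By (N4) we have $|\dot r_i-\dot r_k|\le|r_i-r_k|\le\max(\rho,|z-r_k|)$. The right side is the norm of $\zeta-r_k$ on $B(z,\rho)$, which proves (1).

For (2), put $z(\lambda)=r_i(\lambda)+(z-r_i)+(u-\dot r_i)\lambda\in\mathbb D$. By (N4), the quantity $z(\lambda)-r_k(\lambda)$ differs from $z-r_k$ by at most
$$|\lambda|\max(|r_i-r_k|,|z-r_i|)<|z-r_k|.$$
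So it never vanishes, and $(\gamma(\lambda),z(\lambda))$ is the required lift. ∎

The next lemma is needed only for maps.

**Lemma 2.5.** *If the restrictions of the $W_j$ to the slice $\{x_1=q_1,\dots,x_m=q_m\}$ are regular at $q$, then the tower is regular at $q$.*

*Proof.* It suffices to show that the slice contains a generic point of each $B(q,\rho)$. Take any generic $x\in B(q,\rho)$ and choose $\sigma$ with $|\sigma|=\rho$. By Lemma 2.4(2), the disc $\lambda\mapsto(x_i+\lambda(q_i-x_i)/\sigma)_{i\le m}$ lifts to a disc $\gamma$ in $\Omega_n$ with centre $x$. The point $\gamma(\sigma)$ lies in the slice and in $B(q,\rho)$. It is generic because each $|W_j\circ\gamma|$ is constant by (N4). ∎

**Lemma 2.6.** *Suppose the tower is regular at $q\in\mathbb D^j$ and $v$ is logarithmic at $q$. Then every generic point of every $B(q,\rho)$ is the centre of a disc in $\Omega_j$ with velocity $v$.*

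*Proof.* For $j=m$ take a linear disc. For $j>m$, write $v=(w,u)$ and let $(y,z)$ be generic. By induction there is a disc with centre $y$ and velocity $w$. If $W=W_j$ equals $1$, lift this disc linearly.

Otherwise let $r_i$ be a root nearest to $z$, at distance $\rho_1$. Genericity and (N4) give $\rho_1\ge\rho$. By Lemma 2.2,
$$|\partial_vW(y,\cdot)|_{z,\rho_1}\le|W|_{q,\rho_1}=|W(y,\cdot)|_{z,\rho_1}.$$
By Lemma 2.4(1), the same bound holds for $(u-\dot r_i)\partial_jW(y,\cdot)$. Now (N3) gives $|u-\dot r_i|\le\rho_1$, and Lemma 2.4(2) applies. ∎

### 2.3. Lifting Logarithmic Vectors

Assume that $W=W_j$ has positive degree. For $q=(q',q_j)\in\mathbb D^j$, let $\rho_0(q)\in[0,1)$ be the distance from $q_j$ to the nearest root of $W(q',\cdot)$.

**Proposition 2.7.** *Suppose the tower is regular at $q$ and $w$ is logarithmic at $q'$. Then there is $u_0\in\mathcal O$ such that $(w,u)$ is logarithmic at $q$ whenever $|u-u_0|\le\rho_0(q)$.*

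*Proof.* Write $\rho_0=\rho_0(q)$. Let $\nu\ge1$ count the roots at distance $\rho_0$, with multiplicity. Expand
$$W(q',q_j+\zeta)=\sum b_k\zeta^k,\qquad\partial_wW(q',q_j+\zeta)=\sum g_k\zeta^k,$$
and put $u_0=-g_{\nu-1}/(\nu b_\nu)$. For $\rho$ slightly larger than $\rho_0$ we have $|W|_{q,\rho}=|b_\nu|\rho^\nu$, so (N3) gives $|u_0|\le1$.

Let $H=\partial_{(w,u_0)}W$. We claim that $|H|_{q,\rho}\le|W|_{q,\rho}$ for all $\rho$. We may assume $H\ne0$. On the interval $I=\{\rho>0:\rho_0\le\rho<1\}$, consider
$$\phi=\log|H|_{q,\rho}-\log|W|_{q,\rho}$$
as a function of $\log\rho$.

Fix $\rho\in I$ at which $\phi>0$, and put $\mu=\deg\bar W\ge1$. Let $y\in B(q',\rho)$ be generic, with residue $h'$. Lemma 2.6 provides a disc with centre $y$ and velocity $w$, and Lemma 2.2 provides a root $r_i\in B(q_j,\rho)$. By Lemma 2.4(1),
$$\big|H(y,\cdot)-(u_0-\dot r_i)\,\partial_jW(y,\cdot)\big|_{q_j,\rho}\le|W|_{q,\rho}<|H|_{q,\rho}.$$
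Hence $\bar H(h',\cdot)$ is a scalar multiple of $\partial_j\bar W(h',\cdot)$ for a Zariski dense set of $h'$. The coefficient of $h_j^{\mu-1}$ in $\partial_j\bar W$ is a nonzero constant, so this scalar is a polynomial in $h'$. Thus
$$\bar H=c(h')\,\partial_j\bar W\qquad\text{for some nonzero }c\in\mathbb C[h'].$$

By (N2) and Lemma 2.2, the right slope of $\phi$ is $\deg c-1$. If $\rho>\rho_0$, then $\operatorname{ord}_0\bar W\ge1$, and the left slope is $\operatorname{ord}_0c-1$. Therefore $\phi$ is convex on each component $J$ of $\{\phi>0\}\subset I$.

We next show that $\phi$ is nondecreasing on $J$. If the left endpoint of $J$ is a zero of $\phi$, this follows from convexity. Otherwise that endpoint is $\rho_0$. Near it we have $\mu=\nu$, and the choice of $u_0$ forces $c(0)=0$. So $\deg c\ge1$, and the slope is nonnegative there.

It follows that $J$ extends to $\rho=1$ and that $\phi$ stays bounded away from zero as $\rho\to1$. This contradicts the inequality $\phi\le-\log\rho$ supplied by (N3). Hence $\phi\le0$ on $I$. For $\rho<\rho_0$, regularity gives $|W|_{q,\rho}=|W|_{q,\rho_0}$, so the claim holds there too.

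Finally, $\rho_0|\partial_jW|_{q,\rho}\le|W|_{q,\rho}$ for all $\rho$, by (N3) at the radius $\max(\rho,\rho_0)$. So $u_0$ may be replaced by any $u$ within distance $\rho_0$ of it. ∎

**Theorem 2.8.** *Suppose a tower is regular at every point of a finite set $Q\subset\mathbb D^n$, and let $a\in\mathcal O^m$. There are vectors $v_q\in\mathcal O^n$, for $q\in Q$, whose first $m$ coordinates equal $a$ and which satisfy the following.*

1. *$|v_p-v_q|\le|p-q|$ for all $p,q\in Q$.*
2. *$|\partial_{v_q}f(q)|\le|f(q)|$ for every $f\in\mathcal A_n$ without zeros on $\Omega_n$.*
3. *If $W_{i+1},\dots,W_n$ vanish on a smooth germ $Y$ of dimension $i\ge m$ at $q$, then $v_q\in T_qY$.*

*Proof.* We construct logarithmic vectors satisfying (1) on the projection of $Q$ to $\mathbb D^j$, by induction on $j$. For $j=m$ take the constant vector $a$. If $W_j=1$, append a zero coordinate. Otherwise let $w_q$ be the vector already attached to $q'$, and let $u_0(q)$ be given by Proposition 2.7.

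For $p\ne q$ put $\rho=\max(|p-q|,\rho_0(p),\rho_0(q))$. On $B(p,\rho)=B(q,\rho)$, the derivatives of $W_j$ along $(w_p,u_0(p))$, along $(w_q,u_0(q))$ and along $(w_p-w_q,0)$ all have norm at most $|W_j|_{q,\rho}$. Since $|\partial_jW_j|_{q,\rho}=|W_j|_{q,\rho}/\rho$, we obtain
$$|u_0(p)-u_0(q)|\le\max(|p-q|,\rho_0(p),\rho_0(q)).\tag{2.1}$$

Process the points in order of increasing $\rho_0$. If some earlier point lies within $\rho_0(q)$ of $q$, put $u_q=u_p$ for a nearest earlier point $p$. Otherwise put $u_q=u_0(q)$. In both cases, (2.1) and the ultrametric inequality show inductively that $|u_q-u_0(q)|\le\rho_0(q)$ and that $|u_q-u_{\tilde p}|\le|q-\tilde p|$ for all earlier $\tilde p$. The vectors $(w_q,u_q)$ complete the induction and prove (1).

For (2), choose a generic $x\in B(q,\rho)$ at which $|\partial_{v_q}f|$ is maximal. Apply (N4) to the restriction of $f$ to the disc given by Lemma 2.6. This yields $|\partial_{v_q}f|_{q,\rho}\le|f|_{q,\rho}$. Now let $\rho\to0$.

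For (3), let $I_k$ be the lowest homogeneous part of $W_k$ at $q$, for $k>i$. The logarithmic inequality for small $\rho$ shows that $\partial_{v_q}W_k$ vanishes at $q$ to order at least $\deg I_k$. Hence $\partial_{v_q}I_k=0$. The cone $\mathbf V(I_{i+1},\dots,I_n)$ contains $T_qY$, so it contains $T_qY+Kv_q$. Each $I_k$ has positive degree and involves only $h_1,\dots,h_k$, and by regularity it contains a pure power of $h_k$. The cone therefore has dimension $i$, which forces $v_q\in T_qY$. ∎

## 3. Lipschitz Stratifications from Polar Varieties

### 3.1. Test Sets

For a polynomial $F$ in $j$ variables, let $F_q^{(k)}$ be the degree $k$ part of $h\mapsto F(q+h)$. For a form $G$ over $K$, let $|G|$ be the largest absolute value of a coefficient. We call $e\in\mathbb C^j-\{0\}$ **good** for $F$ at $q\in K^j$ if
$$|F_q^{(k)}(e)|=|F_q^{(k)}|\qquad\text{for all }k\ge1 .$$
In that case $F$ is regular at $q$, at all radii, in any complex linear coordinates whose last axis is spanned by $e$.

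Put $N=n+1$, and let $F\in\mathbb Q[y_1,\dots,y_j]$ have degree $\delta\ge1$. For an $N$-tuple $Q$ of points, define the form
$$G_Q=\prod_{q\in Q}\prod_{k=1}^{\delta}F_q^{(k)},\qquad\text{of degree }g=N\delta(\delta+1)/2 .$$

**Definition 3.1.** A finite set $E\subset\mathbb Z^j$ is a **test set** for $F$ if the top form of $F$ vanishes nowhere on $E$, and there is a constant $C$ such that $\|G_Q\|\le C\max_{e\in E}\|G_Q(e)\|$ for all $Q\in(\mathbb C^j)^N$.

**Lemma 3.2.** *There is a test set with at most $jN+1$ elements, all with entries in $[0,g^{jN+1}]$. Given any test set and at most $N$ points of $K^j$, some element of the test set is good for $F$ at all these points.*

*Proof.* The coefficients of $G_Q$ are polynomials in $Q$ of degree at most $g$, not all zero. So the closure $\Gamma$ of $\{[G_Q]:G_Q\ne0\}$ in the projective space of forms has dimension at most $jN$ and degree at most $g^{jN}$. Every member of $\Gamma$ is divisible by the top form of $F$.

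We cut $\Gamma$ successively by hyperplanes $\{G:G(e)=0\}$. At each step there are at most $g^{jN}$ irreducible components, by Bézout's inequality. Pick one form from each component, and choose $e$ in the stated grid where their product is nonzero. The dimension then drops, so the intersection is empty after at most $jN+1$ steps. Compactness of $\Gamma$ gives the constant $C$.

Now let $Q\in(K^j)^N$, repeating points if necessary. By transfer, some $e\in E$ has $|G_Q(e)|=|G_Q|$. If $G_Q\ne0$, multiplicativity gives the same equality for every factor. If $G_Q=0$, choose a nearby tuple $\tilde Q$ with $G_{\tilde Q}\ne0$, so close that $|F^{(k)}_{\tilde q}-F^{(k)}_q|<|F^{(k)}_q|$ whenever $F_q^{(k)}\ne0$. A direction which is good on $\tilde Q$ is then good on $Q$. ∎

### 3.2. The Algorithm

We need three elementary constructions.

First, suppose $F$ is squarefree and its top form is nonzero at $e$. Let $\operatorname{pr}_e:\mathbb C^j\to\mathbb C^{j-1}$ be a rational linear projection with kernel $\mathbb Ce$. It is finite on $\mathbf V(F)$. The discriminant $\operatorname{Disc}_eF$ of $F$ along its fibers is a nonzero polynomial on $\mathbb C^{j-1}$.

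Second, let $X\subset\mathbb C^n$ have pure dimension $j$, and let the linear map $\pi:\mathbb C^n\to\mathbb C^j$ be finite on $X$. Choose a rational linear form $\ell$ which separates the points of a fiber of $\pi|_X$ of maximal cardinality $\mu$. The reduced equation of $(\pi,\ell)(X)$ is monic of degree $\mu$ in the last variable. Call its discriminant $\operatorname{Br}(X,\pi)$. Over the set where $\operatorname{Br}(X,\pi)\ne0$, the map $(\pi,\ell)$ is a finite bijection from $X$ to a smooth variety, hence an isomorphism. So over this set $X$ is smooth and $\pi|_X$ is an unramified covering.

Third, for a nonzero polynomial $D(y_1,\dots,y_j)$ put
$$D^+=y_1\,D\prod_{i\,:\,\partial_iD\ne0}\partial_iD .$$
The polars $\partial_iD$ will supply real zeros near the non-real zeros of $D$.

The algorithm builds a tree. Each node in its level $\Pi_j$ carries a linear surjection $\pi:\mathbb C^n\to\mathbb C^j$ and a nonzero polynomial $D_\pi$ on $\mathbb C^j$.

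| | **LipschitzPolar**$(\mathcal P)$ |
|--:|:--|
| | **Input:** A finite set $\mathcal P\subset\mathbb Q[x_1,\dots,x_n]$ of nonzero polynomials. |
| | **Output:** A flag $X_\bullet$ of subvarieties of $\mathbb C^n$. |
| 1 | **Set** $X_n:=\mathbb C^n$, $\Pi_n:=\{\mathrm{id}\}$ and $D_{\mathrm{id}}:=\prod_{P\in\mathcal P}P$ |
| 2 | **For** $j=n,n-1,\dots,1$ |
| 3 | $\quad$ **Set** $X_{j-1}:=X_j\cap\mathbf V\big(\prod_{\pi\in\Pi_j}D_\pi^+\circ\pi\big)$ |
| 4 | $\quad$ **If** $j>1$, **for each** $\pi\in\Pi_j$ |
| 5 | $\qquad$ **Compute** the reduced equation $F_\pi$ of $\pi(X_{j-1})$ and a test set $E_\pi$ as in Lemma 3.2 |
| 6 | $\qquad$ **For each** $e\in E_\pi$ |
| 7 | $\qquad\quad$ **Add** $\pi':=\operatorname{pr}_e\circ\pi$ to $\Pi_{j-1}$ as a child of $\pi$ |
| 8 | $\qquad\quad$ **Set** $D_{\pi'}:=\operatorname{Disc}_e(F_\pi)\cdot\operatorname{Br}(X_{j-1},\pi')$ |
| 9 | **Return** $X_\bullet$ |

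**Lemma 3.3.** *The algorithm is well defined. Each $X_j$ is defined over $\mathbb Q$, contains $0$ and has pure dimension $j$, and $X_j-X_{j-1}$ is smooth. Each $\pi\in\Pi_j$ is finite on $X_j$, and $\mathbf V(D_\pi)\subset\mathbf V(F_\pi)$ when $j>1$.*

*Proof.* Assume that $X_j$ is pure of dimension $j$, contains $0$, and that every $\pi\in\Pi_j$ is finite on it. Then $\pi$ maps each component of $X_j$ onto $\mathbb C^j$. So the polynomial in Line 3 vanishes on no component, although it vanishes at $0$. Thus $X_{j-1}$ is pure of dimension $j-1$, and $\pi(X_{j-1})$ is a hypersurface containing $\mathbf V(D_\pi)$. Each child of $\pi$ is a composite of finite maps on $X_{j-1}$. Smoothness is clear for $j=n$, and follows from the factor $\operatorname{Br}(X_j,\pi)$ of $D_\pi$ for $j<n$. All operations preserve the coefficient field. ∎

## 4. Real Stratifications

### 4.1. Varieties and Semialgebraic Sets

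We treat $\mathbb F=\mathbb R$ and $\mathbb F=\mathbb C$ together. The manifold $X_j-X_{j-1}$ is invariant under conjugation. So its real locus is empty or a real $j$-manifold, whose tangent spaces are the real points of the complex ones; compare [HLN, Proposition 4.2]. Fix a nonempty closed union of strata $Z\subset\mathbb F^n$, and put $Z_j=Z\cap X_j$.

**Lemma 4.1.** *Let $j\ge1$, $p\in Z_j-Z_{j-1}$ and $\pi\in\Pi_j$. Let $y\in\mathbb F^j$ be a zero of $D_\pi^+$. Then $Z_{j-1}\ne\varnothing$, and for every $0<r<\operatorname{dist}(p,Z_{j-1})$ there is $x\in X_j$ with*
$$\|x-p\|=r\qquad\text{and}\qquad\|\pi(x)-\pi(p)\|\le\|y-\pi(p)\| .$$

*Proof.* Follow the segment from $\pi(p)$ towards $y$ until the first zero of $D_\pi^+$. Before that zero, $\pi|_{X_j}$ is a covering, so the segment lifts uniquely from $p$. By uniqueness the lift is real when $\mathbb F=\mathbb R$. Since $\pi|_{X_j}$ is proper with finite fibers, the lift has a limit, which lies in $X_{j-1}$.

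Stop this path when it first meets $X_{j-1}$. Until then it stays in the stratum of $p$, so it ends in $Z_{j-1}$. The intermediate value theorem gives $x$. ∎

The lemma always applies with $y=0$, so $Z_0\ne\varnothing$.

**Proposition 4.2.** *There is a constant $C\ge2$ with the following property. Let $j\ge1$ and $p\in Z_j-Z_{j-1}$. Put $R=\operatorname{dist}(p,Z_{j-1})$, and let $a\in T_p$ be a unit vector.*

1. *Let $Q\ni p$ consist of at most $n+1$ points of $Z$ within distance $R/C$ of $p$. Then $Q$ carries a stratified $(C/R)$-Lipschitz vector field with value $a$ at $p$.*
2. *$\|\partial_aP(p)\|\le C\|P(p)\|/R$ for all $P\in\mathcal P$.*

*Proof.* By transfer we may work over $K_{\mathbb R}$ with $C=1/\varepsilon$. Then $|q-p|<|R|$ for all $q\in Q$.

*Step 1: choice of projections.* Using Lemma 3.2, descend the tree along nodes $\pi_n,\dots,\pi_j$, choosing at each $\pi_i$ with $i>j$ a direction which is good for $F_{\pi_i}$ on $\pi_i(Q)$. Take rational linear coordinates in which $\pi_i$ is the projection to the first $i$ coordinates. Write $\pi=\pi_j$ and $F_i=F_{\pi_i}$. For $i>j$, the polynomial $F_i$ is regular on $Q$ at all radii and vanishes on $X_{i-1}$.

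*Step 2: $D_\pi$ has no zero $y\in K^j$ with $|y-\pi(p)|<|R|$.* Suppose it has a zero in $B(\pi(p),\rho)$, where $0<\rho<|R|$. Then its reduction $\bar D$ on this ball is nonconstant.

If $\mathbb F=\mathbb R$, then $\bar D$ has real coefficients. Either $\bar D$ or one of its partial derivatives has odd degree, and so takes both signs on $\mathbb R^j$. By (N3), either $D_\pi$ or one of its partial derivatives takes both signs on the $K_{\mathbb R}$-points of the ball. Since $K_{\mathbb R}$ is real closed, $D_\pi^+$ vanishes at one of those points. So for either field $\mathbb F$, the transfer of Lemma 4.1 applies to some $y\in B(\pi(p),\rho)$.

Choose $r>0$ with $\rho<|r|<|R|$ such that the reductions of all the $F_i$ on $B(p,|r|)$ are homogeneous. This excludes only finitely many values of $|r|$. Lemma 4.1 gives $x\in X_j(K)$ with
$$|x-p|=|r|>|\pi(x)-\pi(p)| .$$
The residue $h$ of $x$ is nonzero, has $h_1=\dots=h_j=0$, and is a zero of every $\bar F_i$. Each $\bar F_i$ is homogeneous in $h_1,\dots,h_i$ and contains a pure power of $h_i$. So $h_{j+1},\dots,h_n$ vanish in turn, a contradiction.

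*Step 3: the tower.* Substitute $x=p+R\xi$, so that $Q$ lies in $\mathbb D^n$. For radii near $1$, the reduction of $F_i$ at $\xi=0$ has a fixed degree and contains the corresponding power of $h_i$. Weierstrass preparation [BGR, §5.2.2], with its uniqueness, gives $F_i=U_iW_i$ on $\mathbb D^i$. Here $U_i$ is a unit, and $W_i$ is monic in $\xi_i$ with all roots in $\mathbb D$. Units have constant reductions, so $W_i$ is regular on $Q$.

The roots of $W_{j+1}$ are simple by Step 2. For $i>j+1$, the roots of $W_i$ are simple wherever $W_{i-1}\ne0$, because $\mathbf V(D_{\pi_{i-1}})\subset\mathbf V(F_{i-1})$. So the $W_i$ form a tower with $j$ parameters.

*Step 4: the vector field.* Apply Theorem 2.8 to the vector $\pi(a)$. In the unscaled coordinates we obtain
$$|v_q-v_{\tilde q}|\le|q-\tilde q|/|R|\qquad\text{for }q,\tilde q\in Q .$$
No point of $Q$ lies in $Z_{j-1}$. So each $q$ lies in $X_i-X_{i-1}$ for some $i\ge j$, and $v_q$ is tangent to $X_i$ by Theorem 2.8(3). Since $\pi$ is injective on the tangent space of $X_j$ at $p$, we have $v_p=a$. If $\mathbb F=\mathbb R$, replace each $v_q$ by its real part. This proves (1).

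No $P\in\mathcal P$ has a zero on $\Omega_n$. For $j<n$ this holds because $\mathbf V(P)\subset\mathbf V(F_n)$, and for $j=n$ it holds by Step 2. Theorem 2.8(2) now gives $|R|\,|\partial_aP(p)|\le|P(p)|$, which proves (2). ∎

*Proof of Theorem 1.2(1) and (2).* Smoothness was shown above. Apply Proposition 4.2(2) with $Z=\mathbb F^n$ along a smooth path inside a stratum. By Grönwall's inequality, $P$ vanishes everywhere or nowhere on this path. This proves (1).

For (2), we first remove the restriction on distances in Proposition 4.2(1). Multiply the field by $\max(0,1-C\|x-p\|/R)$, extend it by zero, and scale it. This gives the following statement.

$(*)$ For every $a\in T_p$ and every set $Q\ni p$ of at most $n+1$ points of $Z$, there is a stratified $(3C\|a\|/R)$-Lipschitz field on $Q$ with value $a$ at $p$.

Now let $v$ be a stratified $L$-Lipschitz field on $S=Z_{j-1}\cup\{q\}$, where $q\in Z_j$. We claim that there are constants $C_0\le\dots\le C_n$, depending only on $C$, with this property: if $p\in S$ lies in a stratum of dimension $i$, then every set $Q\ni p$ of at most $n+2-i$ points of $Z$ carries a stratified $C_iL$-Lipschitz field $V$ with $V(p)=v(p)$.

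For $i=0$ take $V=0$. For $i\ge1$, let $p'\in Z_{i-1}\subset S$ be a point nearest to $p$, at distance $R$. By induction there is a suitable field $V'$ on $Q\cup\{p'\}$ with $V'(p')=v(p')$. The vector $a=v(p)-V'(p)$ lies in $T_p$ and satisfies $\|a\|\le(1+C_{i-1})LR$. Adding the field from $(*)$ to $V'$ proves the claim, with $C_i=C_{i-1}+3C(1+C_{i-1})$.

Given $q'\in Z_j-S$, choose $p\in S$ nearest to $q'$. Apply the claim to $Q=\{p,q'\}$ and set $v(q')=V(q')$. For every $x\in S$,
$$\|v(q')-v(x)\|\le C_nL\|q'-p\|+L\|p-x\|\le(C_n+2)L\|q'-x\| .$$
This verifies Definition 1.1. ∎

### 4.2. Real Algebraic Morphisms

Let $\mathcal P\subset\mathbb Q[t,x]$ be as in Theorem 1.3, enlarged to contain $x_1,\dots,x_n$. We define finite sets $\mathcal F_j\subset\mathbb Q[t,y_1,\dots,y_j]$ by descending induction. The set $\mathcal F_n$ consists of the elementary symmetric functions of the members of $\mathcal P$. Given $\mathcal F_j$, let $\delta_j\ge1$ bound its total degrees, and put
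$$E_j=\{0,1,\dots,2^n\delta_j^2\}^{j-1}\times\{1\}.$$

For $F\in\mathcal F_j$ and $e\in E_j$, write $F_e(t,y,z)=F(t,(y,0)+ze)$. For each $1\le k\le\delta_j$, truncate $F_e$ to degree $k$ in $z$, and form the principal subresultant coefficients of this truncation and its $z$-derivative. All these coefficients, together with the constant $1$, make up $\mathcal F_{j-1}$. Recall that when the leading coefficient is nonzero, the index of the first nonzero principal subresultant coefficient determines the number of distinct roots [BPR, Chapter 4].

Finally, let $\mathcal G\subset\mathbb Q[t]$ consist of $\mathcal F_0$ and all coefficients of all the $F_e$, with the zero polynomial omitted. We may take $\delta_{j-1}=2\delta_j^2$. So the cardinality and the degrees of $\mathcal G$ are at most $(sd)^{2^{O(n)}}$, independently of $m$.

We will use the finiteness principle of Fefferman and Shvartsman [FS, Theorem 1.1]. Assign a nonempty compact convex subset of $\mathbb R^n$ to each point of a metric space. If every set of at most $2^n$ points admits a $C$-Lipschitz selection, then the whole space admits a $\gamma_nC$-Lipschitz selection, where $\gamma_n$ depends only on $n$.

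**Proposition 4.3.** *Let $\theta:(\mathbb R^l,0)\to\mathbb R^m$ be an analytic germ such that, for every $G\in\mathcal G$, the germ $G\circ\theta$ is zero or a unit. Then there are a neighbourhood $U$ of $0$ and a homeomorphism $(\tau,x)\mapsto(\tau,\Phi_\tau(x))$ of $U\times\mathbb R^n$, with the $\Phi_\tau$ uniformly bi-Lipschitz, such that $P(\theta(\tau),\Phi_\tau(x))$ and $P(\theta(0),x)$ have the same sign for all $P\in\mathcal P$.*

*Proof.* Substitute $t=\theta(\tau)$ everywhere, and fix an index $\alpha\le l$. We claim that for some constant $C$ the following holds for all $R\ge C$. On every set $Q$ of at most $2^n$ points of
$$M_R=\{(\tau,x):\|\tau\|\le1/C,\ \|x\|\le R/C\},$$
there is a map $V:Q\to\mathbb R^n$ which is $C$-Lipschitz for the metric $R\|\tau-\tau'\|+\|x-x'\|$ and satisfies
$$\|\partial_{\tau_\alpha}P+\partial_VP\|\le C\|P\|\qquad\text{for all }P\in\mathcal P.\tag{4.1}$$

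By transfer we work over $K_{\mathbb R}$ with $C=1/\varepsilon$, so that $|R|>1$. Let $F_n$ be the product of those members of $\mathcal P$ which have not become zero. It is the last nonzero elementary symmetric function, so it comes from $\mathcal F_n$.

Suppose a nonzero $F_j$ has been chosen from $\mathcal F_j$. Its coefficients are zero or units, so its degree $k$ in $y$ does not depend on $\tau$. Consider the directions which fail to be good for $F_j(\tau,\cdot)$ at the projection of $x$, for some $(\tau,x)\in Q$. They are zeros of the product of the reductions of the nonzero Taylor forms at these points. This product is a nonzero complex form of degree at most $2^n\delta_j^2$. Hence some $e\in E_j$ is good at all these points.

The coefficient of $z^k$ in $(F_j)_e$ is then nonzero, so it is a unit. Let $F_{j-1}$ be the first principal subresultant coefficient which is not identically zero, or $1$ if $k=0$. The number of distinct roots of $(F_j)_e$ is constant where $F_{j-1}\ne0$. The last polynomial $F_0$ is a unit.

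Take linear coordinates adapted to these directions. Divide each $F_j$ by its leading coefficient. Its coefficients are then bounded by $1$ on $\mathbb D^l$, so its roots satisfy $|x_j|\le\max(1,|x_1|,\dots,|x_{j-1}|)$. After the substitution $x=R\xi$ and division by $R^k$, the $F_j$ therefore form a tower on $\mathbb D^{l+n}$ with parameters $\tau$. It is regular on $Q$ by Lemma 2.5. Apply Theorem 2.8 to the $\alpha$-th basis vector, multiply the $\xi$-components by $R$, and take real parts. This proves the claim.

At each point, condition (4.1) defines a closed convex set of vectors. This set is contained in $\{\|V\|\le C\|x\|\}$, because $x_1,\dots,x_n\in\mathcal P$. The finiteness principle gives a $\gamma_nC$-Lipschitz solution on all of $M_R$.

Take $R=2^{\nu+1}C$ for $\nu\ge0$. Glue these solutions with a dyadic partition of unity whose $\nu$-th member is supported in $\|x\|\le2^{\nu+1}$ and has Lipschitz constant $O(2^{-\nu})$. The resulting map $V_\alpha$ is locally Lipschitz and satisfies (4.1). It is also uniformly Lipschitz in $x$, since each piece is bounded by $C\|x\|$.

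Let $\Phi_\tau$ be the time-one map of
$$\frac{dx}{d\lambda}=\sum_\alpha\tau_\alpha V_\alpha(\lambda\tau,x).$$
These maps and their inverses are jointly continuous, and they are uniformly Lipschitz by Grönwall's inequality. The same inequality, applied to (4.1), shows that signs are preserved. ∎

*Proof of Theorem 1.3.* Run **LipschitzPolar** on $\mathcal G$. By Theorem 1.2(1), Proposition 4.3 applies to an analytic chart of any stratum. The running time follows from Theorem 1.2(3), proved below, and the bounds on $\mathcal G$.

The sign conditions on $\mathcal G$ have at most $(sd)^{m2^{O(n)}}$ connected components in total [BPR, Chapter 7]. Two points of one component are joined inside it by a semialgebraic path. By Puiseux's theorem, this path is a finite union of arcs with analytic parametrisations on closed intervals. Proposition 4.3 applies at every point of each interval, so the bi-Lipschitz type of the fiber is constant on the component. ∎

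## 5. Complexity Analysis and Comparison

### 5.1. Degrees and Running Time

*Proof of Theorem 1.2(3).* Put $\Delta_j=\deg X_j$. Each node has at most $(n+1)^2$ children, so $\Pi_j$ has at most $(n+1)^{2n-2}$ elements. We have $\Delta_{n-1}\le(n+1)sd$.

Linear projection does not increase degree. So for $j<n$, both factors of $D_\pi$ have degree at most $\Delta_j^2$, and $\deg D_\pi^+\le2(n+1)\Delta_j^2$. With $\kappa=(n+1)^n$, Bézout's inequality gives
$$\kappa\Delta_{j-1}\le(\kappa\Delta_j)^3 .$$
This proves the degree bound. In particular, all degrees and the number of nodes are bounded by some $M=(sd)^{2^{O(n)}}$ with $M\ge n$.

Consider one pass through the outer loop, with coefficients of bit size $\beta$. The variety $X_j$ is stored as $n-j$ equations. Three operations need comment.

* The reduced equation of a linear image is obtained by quantifier elimination over $\mathbb C$ [CG] and polynomial factorisation.
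* The form $\ell$ in $\operatorname{Br}$ can be found among the forms $\sum_iu^{i-1}x_i$ with $1\le u\le nM^2$. We select one for which the equation of the image has the largest degree in its last variable.
* A test set is found by trying the $M^{n^{O(1)}}$ candidates allowed by Lemma 3.2. For each candidate, Definition 3.1 is a real sentence with two quantifier blocks and $O(n^2)$ variables, which is decided as in [BPR, Chapter 14].

Each operation costs $\beta^{O(1)}M^{n^{O(1)}}$, and this also bounds the size of its output. After $n$ passes the total cost is $(sdb)^{2^{O(n)}}$. ∎

We do not claim that the base $3$ in the degree bound is optimal, and the algorithm has not been implemented.

### 5.2. Comparison with a Single Polar Flag

The algorithm **WhitneyPolar** of [HLN] uses one generic flag and then takes real points. The following examples show why we use the polars in $D^+$ and more than one projection. In both, $\varepsilon$ denotes a small positive real number.

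**Example 5.1.** Let $X=\mathbf V(y^2-x^2-t^4)$, with coordinates $(x,y,t)$. Near the origin, the singular point and a generic polar curve give a Lipschitz stratification of the complex surface [PP23, Theorem 2.1]. Choose a generic real direction $e$ with $e_1^2<e_2^2$. Its polar curve satisfies $e_2y=e_1x+2e_3t^3$. Since $y^2\ge\max(x^2,t^4)$ on the real surface, the origin is the only nearby real point of this curve.

Consider the real points $q=(0,\varepsilon^2,\varepsilon)$ and $q'=(\varepsilon^2,\sqrt2\,\varepsilon^2,\varepsilon)$. The field which equals $(\varepsilon,0,0)$ at $q$ and vanishes on the real $1$-skeleton is stratified, with bounded Lipschitz constant. But the distance from $(\varepsilon,0,0)$ to $T_{q'}$ is asymptotic to $\varepsilon/\sqrt3$, whereas $\|q-q'\|=O(\varepsilon^2)$. So the real flag is not Lipschitz. Thus [HLN, Theorem 4.3] becomes false if "Whitney" is replaced by "Lipschitz".

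**Example 5.2.** Let $u$ and $g$ be forms of degrees $2$ and $5$ on $\mathbb C^4$ which cut out a smooth complete intersection curve in $\mathbb P^3$, and put $f=u^2-g$. Let $[e]$ lie off the tangent surface of this curve. We claim that no Lipschitz stratification of $\mathbf V(f)$ has its $2$-skeleton inside $\mathbf V(f,\partial_ef)$, the union of the singular locus and the polar variety.

Choose $x_0\ne0$ at which $u=g=\partial_eu=0$. The choice of $e$ gives $\partial_eg(x_0)\ne0$. Put $q=\varepsilon x_0$. Within distance $\eta\varepsilon^{3/2}$ of $q$ we have $u\,\partial_eu=O(\eta^2\varepsilon^4)$, while $\partial_eg$ has exact order $\varepsilon^4$. So $\partial_ef$ has no zeros there when $\eta>0$ is small and fixed.

On the other hand,
$$\varepsilon^{-6}f(q+\varepsilon^2h)\longrightarrow du_{x_0}(h)^2-dg_{x_0}(h),$$
and the limit defines a smooth parabolic cylinder. Hence the tangent hyperplane of $\mathbf V(f)$ turns through a fixed angle between $q$ and a point $q'$ at distance $O(\varepsilon^2)$. Take the field which vanishes on the $2$-skeleton and equals a suitable tangent vector of length $\varepsilon^{3/2}$ at $q$. Its Lipschitz constant is bounded, but any stratified extension to $q'$ has Lipschitz constant of order at least $\varepsilon^{-1/2}$. This proves the claim.
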